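\documentclass[12pt,english,a4paper]{smfart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\let\phi\varphi
\let\epsilon\varepsilon
\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\N{\mathbf{N}}
\newcommand\F{\mathbf{F}}
\newcommand\G{\mathcal{G}}
\newcommand\In{\mathcal{I}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Qb{\breve{\mathbf{Q}}_p}
\newcommand\Et{\widetilde{\mathbf{E}}}
\newcommand\At{\widetilde{\mathbf{A}}}
\newcommand\Bt{\widetilde{\mathbf{B}}}
\newcommand\vE{v_{\mathbf{E}}}
\newcommand\ii{\mathbf{i}}
\newcommand\jj{\mathbf{j}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\Lie{\mathrm{Lie}}
\newcommand\an{\mathrm{an}}
\newcommand\la{\mathrm{la}}
\numberwithin{equation}{section}

\title{Analytic vectors in rings of periods by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

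\begin{document}

\begin{abstract}
Let $K_\infty/K$ be a $p$-adic Lie extension of dimension $d$ which contains a cyclotomic extension. We show that, for $G$ in a basis of open subgroups of $\Gal(K_\infty/K)$, the $G$-analytic vectors of $\Bt_K^I$ are exactly the series in $d$ variables which converge on the product of an annulus and a polydisc. This proves a theorem of Poyeton, in a corrected form, and without his assumption that $K_\infty/K$ is a successive extension of $\Z_p$-extensions. The variables are obtained by averaging the coordinate functions of the group, with no use of $(\phi,\Gamma)$-modules or of differential operators.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a finite extension $K$ of $\Q_p$, with absolute Galois group $\G_K$ and cyclotomic character $\chi$. Let $K_\infty/K$ be a Galois extension whose group $\Gamma_K$ is a $p$-adic Lie group of dimension $d$. For a compact interval $I \subset\, ]0;+\infty[$, let $\Bt_K^I$ be the ring of invariants of the period ring $\Bt^I$ under $\Gal(\overline{K}/K_\infty)$.

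Following Berger and Colmez \cite{BC16,Ber16}, the locally analytic vectors of $\Bt_K^I$ are the natural coefficients for $(\phi,\Gamma)$-modules along $K_\infty/K$. They were described by Berger \cite{Ber16} for Lubin-Tate extensions, and by Gao and Poyeton \cite{GP21} for the Galois closure of a Kummer extension. The analogous problem for $\mathbf{B}_{\mathrm{dR}}^+$ is treated in \cite{GPP26}.

We assume throughout that $K_\infty/K$ \emph{contains a cyclotomic extension}. This means that for some unramified character $\eta : \G_K \to \Z_p^\times$, the homomorphism $\psi = \log(\eta\chi)$ factors through $\Gamma_K$. Poyeton \cite{Poy25} conjectured that the analytic vectors of $\Bt_K^I$ then form rings of convergent series in $d$ variables. The first theorem of his introduction, proved in his \S 6.4, is the case of a successive extension of $\Z_p$-extensions. We give a direct proof which does not need this hypothesis.

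\begin{theo}
\label{main}
Let $U$ be a uniform open subgroup of $\Gamma_K$, let $\Gamma_n = \{g \in U : \psi(g) \in p^n\Z_p\}$, and let $F_n$ be the maximal unramified extension of $\Q_p$ in $K_\infty^{\Gamma_n}$. For $n \gg 0$, there exist $x_1,\ldots,x_d \in (\Bt_K^I)^{\Gamma_n-\an}$, with $x_1$ a unit, such that $(\Bt_K^I)^{\Gamma_n-\an}$ is the set of series
\[ \sum_{\ii \in \Z \times \N^{d-1}} a_\ii\, x_1^{i_1}\cdots x_d^{i_d}, \qquad a_\ii \in F_n, \]
which converge in $(\Bt_K^I)^{\Gamma_n-\an}$. The coefficients are unique, and the norm of such a series is $\max_\ii \|a_\ii x_1^{i_1}\|$.
\end{theo}

As $U$ and $n$ vary, these groups $\Gamma_n$ form a basis of neighborhoods of $1$. Since $U^{p^m} \subset \Gamma_n \subset U$ for $m \gg 0$, we also obtain the following.

\begin{coro}
\label{maincoro}
For every uniform open subgroup $U$ and $m \gg 0$, there is a ring of series as in theorem \ref{main} between $(\Bt_K^I)^{U-\an}$ and $(\Bt_K^I)^{U^{p^m}-\an}$. In particular, $(\Bt_K^I)^{\la}$ is an increasing union of such rings.
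\end{coro}

The statement printed in \cite{Poy25} cannot be kept word for word, and ours differs from it in three ways. (The condition $0 \notin I$ is not a difference: the proof given there takes $\min I$ large.)
\begin{enumerate}
\item The printed exponents lie in $\N^d$. Read literally, this is false in every dimension, see proposition \ref{negative}. The proof in \cite{Poy25} also ends with Laurent series in the first variable.
\item The printed coefficients lie in $K$, which does not embed in $\Bt^I$ if it is ramified. We use $F_n$, which is always contained in the ring, and is a subfield of $K$ when $K_\infty/K$ is totally ramified.
\item We choose the subgroups $\Gamma_n$. For a prescribed sequence such as $(U^{p^m})_m$ we prove corollary \ref{maincoro}, and do not claim an equality at each level. The argument of \cite{Poy25} needs the same change of level: the radius of its Taylor expansions depends on the initial level, and their center is only known to be analytic at a higher one.
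\end{enumerate}

Poyeton's proof adapts the method of \cite{Ber16,GP21}. It obtains one variable for each step of the tower from the overconvergence theorem of \cite{CC98}, and approximates these variables at finite levels. It then removes them one at a time by Taylor expansions, and concludes with \cite[Thm. 4.4]{Ber16} and with Colmez's description \cite{Col08} of the cyclotomic rings. All three cited results are needed in a version twisted by $\eta$.

Of these three, we keep only Colmez's description, in its untwisted form. Our starting point is that the analytic vectors are the Galois invariants of the ring of analytic functions $\Gamma_n \to \Bt^I$, which is already a ring of power series in $d$ variables. It is therefore enough to change variables so that they become invariant. Modulo $p$, the Galois group acts on the coordinates $c_2,\ldots,c_d$ along $\ker\psi$ by translations by $\F_p$. Hence $c_j^p-c_j$ is almost invariant, and for a ramified direction, $x_j$ is an invariant function close to it. All the coordinates are treated at once, so there is no induction on a tower.

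The tools are classical. Lemmas \ref{average} and \ref{trace} and the iteration of \S 3.2 are forms of the method of Tate and Sen \cite{Tat67,Sen80}, as developed in \cite{CC98,Col08,BC08}. The computation of \S 2 is modelled on the one behind Tate's normalized traces in those papers, and it sharpens the cyclotomic case of \cite[Thm. 4.4]{Ber16}. Berger and Colmez \cite[\S 6]{BC16} studied $\widehat{K}_\infty^{\la}$ through analytic functions on the group. Pan \cite{Pan22}, Porat \cite{Por24} and Rodr\'iguez Camargo \cite{RC22} applied the Tate-Sen method to such functions, in order to construct Sen operators and prove vanishing theorems. We apply it to the coordinates themselves, and add the Artin-Schreier step which gives an equality of rings.

\section*{Structure of the paper}
Section 1 fixes the notation and contains the elementary lemmas. The case of one variable is treated in \S 2, and theorem \ref{main} is proved in \S 3. In \S 4, which is not used in the proof, we show that negative exponents cannot be avoided.

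\section{Rings of periods and analytic vectors}

\subsection{The rings $\Bt^I$}
Let $\Et$ be the tilt of $\mathbf{C}_p$, with valuation $\vE$ and ring of integers $\Et^+$, and let $\epsilon \in \Et^+$ be a compatible system of primitive $p$-power roots of unity. Let $\At = W(\Et)$ and $\At^+ = W(\Et^+)$. The letter $\rho$ always denotes an endpoint of $I$. For a bounded sequence $(z_k)$ in $\Et$, put
\[ \Big|\sum_{k \gg -\infty} p^k[z_k]\Big|_\rho = \sup_k\, p^{-k-\frac{p-1}{p\rho}\vE(z_k)}. \]
The ring $\Bt^I$ is the completion of the ring of such sums for $\|\cdot\| = \max_\rho |\cdot|_\rho$, see \cite[\S 2.1]{Ber02}. It contains $\Qb = W(\overline{\F}_p)[1/p]$. Each $|\cdot|_\rho$ is a multiplicative norm on $\Bt^I$, preserved by the continuous action of $\G_K$. The Frobenius map is an equivariant isometric isomorphism $\Bt^I \to \Bt^{pI}$.

Tate algebras carry the Gauss norms, and tuples carry the maximum norm. We write $f \equiv f'$ when $\|f-f'\|<1$. For example, if $z \in \Et^+$ has residue $\lambda \in \overline{\F}_p$, then $[z] \equiv [\lambda]$. We put $\omega = p^{-1/(p-1)}$.

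\subsection{Analytic vectors}
Let a uniform group $G$ act continuously on a Banach space $W$. Let $\Cc^{\an}(G,W)$ be the space of functions $G \to W$ given by a power series in the coordinates of $\log g$, with coefficients tending to $0$. A vector is $G$-analytic if its orbit map lies in this space, and $W^{G-\an}$ carries the induced norm.

For $G = \gamma^{\Z_p}$, the orbit map of $f$ has the Mahler expansion $\gamma^s(f) = \sum_j \binom{s}{j}(\gamma-1)^jf$. The polynomials $j!\binom{s}{j}$ form an orthonormal basis of $\Q_p\langle s \rangle$, so that
\begin{equation}
\label{mahler}
f \text{ is } \gamma^{\Z_p}\text{-analytic} \iff (\gamma-1)^jf/j! \to 0.
\end{equation}
Recall that $|j!| \geq \omega^{j-1}$ for $j \geq 1$, with equality if $j$ is a power of $p$.

\subsection{Changes of variables}
A family $(e_i)$ in a Banach module is an \emph{orthogonal basis} if every element is uniquely a sum $\sum a_ie_i$ with $\|a_i\|\,\|e_i\| \to 0$, and has norm $\max \|a_i\|\,\|e_i\|$.

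\begin{lemm}
\label{perturb}
If $(e_i)$ is an orthogonal basis, $\delta<1$, and $\|e_i'-e_i\| \leq \delta\|e_i\|$ for all $i$, then $(e_i')$ is an orthogonal basis.
\end{lemm}
\begin{proof}
The linear map $e_i \mapsto e_i'$ differs from the identity by an operator of norm $\leq \delta$, so it is an isometric automorphism.
\end{proof}

We apply this to bases of monomials $y^iu^\jj$, where $i \in \Z$, $u$ is a tuple and $\|y^iu^\jj\| = \|y^i\|$. If $y'/y \equiv 1$ and $u' \equiv u$, then
\begin{equation}
\label{monomials}
\|y'^iu'^\jj - y^iu^\jj\| \leq \max(\|y'/y-1\|,\|u'-u\|)\cdot\|y^iu^\jj\|,
\end{equation}
so that $(y,u)$ can be replaced by $(y',u')$.

\begin{lemm}
\label{artin}
Let a finite group $\Delta$ act faithfully on a domain $S$, and let $S_0$ be a subring of $S^\Delta$. If $S$ has an $S_0$-basis with $|\Delta|$ elements, one of which is $1$, then $S^\Delta = S_0$.
\end{lemm}
\begin{proof}
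The given basis is also a basis of $\mathrm{Frac}(S)$ over $\mathrm{Frac}(S_0)$. Galois theory gives $\mathrm{Frac}(S)^\Delta = \mathrm{Frac}(S_0)$, and this field meets $S$ in $S_0$.
\end{proof}

\subsection{Averaging}
Let a profinite group $H$ act continuously and isometrically on a Banach algebra $\Lambda$. We say that $\Lambda$ \emph{has traces of size $C$} if, for arbitrarily small open normal subgroups $H_1$ of $H$, there exists $\alpha \in \Lambda^{H_1}$ with $\|\alpha\| \leq C$ and $\sum_{h \in H/H_1} h(\alpha) = 1$.

\begin{lemm}
\label{average}
Suppose that $\Lambda$ has traces of size $C$, and let $W$ be a Banach $\Lambda$-module with a continuous isometric semilinear action of $H$. For $f \in W$, put $\delta(f) = \max_{h \in H}\|hf-f\|$. Then there exists $f^* \in W^H$ with $\|f^*-f\| \leq C\delta(f)$.
\end{lemm}
\begin{proof}
We may assume that $\delta(f)>0$. Choose $H_1$ which moves $f$ by at most $\delta(f)/2C$, and let $f' = \sum_h h(\alpha f)$, where $h$ runs through representatives of $H/H_1$. Then $f'-f = \sum_h h(\alpha)(hf-f)$ has norm $\leq C\delta(f)$. Applying an element of $H$ to $f'$ amounts to changing the representatives, so $\delta(f') \leq \delta(f)/2$. Iterate and take the limit.
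\end{proof}

\begin{lemm}
\label{trace}
For any closed subgroup $H$ of $\ker(\psi : \G_K \to \Q_p)$, the ring $\Bt^I$ has traces of size $\sqrt{p}$.
\end{lemm}
\begin{proof}
The completion of $\overline{K}^H$ is perfectoid, so $H$ is the absolute Galois group of its tilt \cite[Thm. 3.7]{Sch12}. For any open normal subgroup $H_1$, there is therefore $\beta \in \Et^{H_1}$ of trace $1$, and $\vE(\beta) \leq 0$. Replacing $\beta$ by $\beta^{1/p^k}$, we may assume that $\|[\beta]\| \leq \sqrt{p}$. Let $\tau = \sum_{h \in H/H_1}[h\beta]$. Then $\tau-1 \in [\beta]\At^+ \cap p\At = p[\beta]\At^+$, so that $\tau \equiv 1$. We take $\alpha = [\beta]/\tau$.
\end{proof}

\section{The cyclotomic case}

Let $J$ be an open subgroup of the inertia group of $\G_K$. On $J$ we have $\psi = \log\chi$, so the twist $\eta$ plays no role. Put
\[ H = J \cap \ker\psi, \qquad H' = J \cap \ker\chi, \qquad A = (\Bt^I)^H, \qquad A' = (\Bt^I)^{H'}. \]
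The group $J/H'$ is open in $\Z_p^\times$, and $\mu = H/H'$ is its torsion subgroup. For $n \gg 0$, let $\gamma_n \in J/H'$ be such that $\chi(\gamma_n) = \exp(p^n)$. Let $A_n \subset A$ and $A_n' \subset A'$ be the subrings of $\gamma_n^{\Z_p}$-analytic vectors.

\subsection{Colmez's description}
The group $J$ is the absolute Galois group of a finite extension $L$ of $\Qb$. Let $R_k = \phi^{-k}(\mathbf{B}_L^{p^kI})$, for $k \geq 0$, be the usual cyclotomic rings of $L$. They are closed subalgebras of $A'$, stable under $J$. We only need the following facts.

\begin{prop}
\label{colmez}
If $\min I$ is large enough in terms of $J$, then:
\begin{enumerate}
\item $R_k$ is the closure of $\Qb[y_k^{\pm 1}]$ for some $y_k$ such that $|\sum a_iy_k^i|_\rho = \max |a_i|\,|y_k|_\rho^i$ and $y_k/[\varpi_L^{1/p^k}] \equiv 1$, where $\varpi_L \in \Et^\times$ is a fixed element of positive valuation;
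\item $[\epsilon]-1$ is a unit of $R_0$, and $|[\epsilon]-1|_\rho > \omega$;
\item every $f \in A'$ is uniquely a sum $\sum_a f_a[\epsilon]^a$, where $a \in \Z[1/p] \cap [0;1[$ and $f_a \in R_0$ tends to $0$. The norm $\max_a\|f_a\|$ is equivalent to $\|f\|$, and $R_k = \bigoplus_{a \in p^{-k}\Z \cap [0;1[}R_0[\epsilon]^a$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Prop. 7.5 and \S 8]{Col08}, where the residue field is only assumed to be perfect. The results are stated there for overconvergent elements, with estimates for each norm $|\cdot|_\rho$, and they extend by continuity. Indeed, the overconvergent elements of $A'$ are dense: we can approximate $f \in A'$ by a finite sum $f'$ of terms $p^i[z]$ fixed by an open normal subgroup $H_1$ of $H'$, and then by $\sum_{h \in H'/H_1}h(\alpha f')$, with $\alpha$ as in the proof of lemma \ref{trace}.
\end{proof}

\subsection{Analytic vectors in one variable}

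\begin{prop}
\label{onevar}
For any $I$, there exist $C \geq 1$ and $\ell \geq 1$ such that, for $n \gg 0$:
\begin{enumerate}
\item $A_n$ is closed in $A$ and has an orthogonal basis $(y^i)_{i \in \Z}$ over $\Qb$, where $p^{-1}<|y|_\rho<1$ and $y/[\varpi] \equiv 1$ for some $\varpi \in \Et^\times$;
\item every $f \in A$ can be written as $f'+(1-\gamma_n)f''$, with $f' \in A_{n+\ell}$ and $f'' \in A$ of norm at most $C\|f\|$.
\end{enumerate}
\end{prop}
\begin{proof}
After applying a power of Frobenius, we may use proposition \ref{colmez}. The $b \in \Z_p$ such that $\|[\epsilon]^b-1\|<\omega$ form a proper open subgroup $p^\ell\Z_p$. For $n \gg 0$ we have $\|\gamma_n(y_0)/y_0-1\| \leq p^{-2}$, and hence $|(\gamma_n-1)f|_\rho \leq p^{-2}|f|_\rho$ on $R_0$. Note that $p^{-2}<\omega$.

If $p^na \in \Z$, then $b = a(\exp(p^n)-1)$ lies in $\Z_p$, and for $f \in R_0$ we have
\[ (\gamma_n-1)(f[\epsilon]^a) = \big(([\epsilon]^b-1)f+[\epsilon]^b(\gamma_n-1)f\big)[\epsilon]^a. \]
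Thus $\gamma_n-1$ acts on $R_0[\epsilon]^a$ as multiplication by $[\epsilon]^b-1$, up to an error of size $p^{-2}$. With \eqref{mahler}, this has three consequences on $R_0[\epsilon]^a$.
\begin{itemize}
\item[(a)] If $b \in p^\ell\Z_p$, then $\|\gamma_n-1\|<\omega$, so every vector is analytic.
\item[(b)] If $b \notin p^\ell\Z_p$, then $\gamma_n-1$ multiplies one of the norms $|\cdot|_\rho$ by at least $\omega$, so no nonzero vector is analytic.
\item[(c)] If $b \in \Z_p^\times$, then $[\epsilon]^b-1$ is $[\epsilon]-1$ times a unit of $\Z_p[\![\,[\epsilon]-1]\!]$, so $\gamma_n-1$ has an inverse of norm $\leq \omega^{-1}$.
\end{itemize}

For $k \geq 1$, the space $X_k = \bigoplus_{v_p(a)=-k}R_0[\epsilon]^a$ is stable under $J$. It follows that the projection of $A'$ onto $R_0[\epsilon]^a$ commutes with $\gamma_m$, where $m = \max(n,-v_p(a))$. By (b) for $\gamma_m$, this projection kills $A_n'$ unless $a \in p^{\ell-n}\Z$. Together with (a), this gives $A_n' = R_{n-\ell}$.

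For $k \geq n$, the operator $\gamma_n-1$ divides $\gamma_k-1$ in $\Z[\gamma_n]$. By (c) for $\gamma_k$, it is invertible on $X_k$, with an inverse bounded independently of $k$ and $n$. The decomposition $A' = R_{n-1} \oplus \widehat{\bigoplus}_{k \geq n}X_k$ then gives the second item for $A'$. The resulting maps $f \mapsto f',f''$ commute with $\mu$, so it also holds for $A = (A')^\mu$.

Finally, let $k = n-\ell$ and $y = \prod_{g \in \mu}g(y_k)$. Each $g(y_k)/y_k$ is congruent to the Teichm\"uller lift of an element of $\overline{\F}_p^\times$, and hence so is $y/y_k^{|\mu|}$. By lemma \ref{perturb}, the $y^iy_k^j$ with $i \in \Z$ and $0 \leq j<|\mu|$ form an orthogonal basis of $R_k$. The group $\mu$ acts faithfully on $R_k$, which contains $[\epsilon]$. By lemma \ref{artin}, $A_n = R_k^\mu$ is the closed span of the $y^i$. Moreover $|y|_\rho$ tends to $1$ from below as $n$ grows.
\end{proof}

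\section{Extensions of arbitrary dimension}

\subsection{Coordinates on the group}
Choose an integer $n_0$ and an element $\gamma$ of the inertia group of $\G_K$, with image in $U$, such that $\psi(\gamma) = p^{n_0}$. For $n \geq n_0$, let $\gamma_n = \gamma^{p^{n-n_0}}$, let $\G_n$ be the inverse image of $\Gamma_n$ in $\G_K$, and let $\In_n$ be the inertia subgroup of $\G_n$. Put $N = U \cap \ker\psi$.

We use the correspondence between uniform groups and powerful Lie lattices \cite[Ch. 9]{DDMS99}. On $\log U$, the map $\psi$ is linear and kills brackets, so $N$ and $\Gamma_n$ are uniform. Their group laws, given by the Campbell-Hausdorff series, are congruent to addition modulo $p$, and conjugation by $U$ is trivial on $\log N$ modulo $p$.

Write $g \in \Gamma_n$ as $h\gamma_n^s$ with $h \in N$ and $s \in \Z_p$, and let $c = (c_2,\ldots,c_d)$ be the coordinates of $\log h$ in a basis of $\log N$. The coordinates of $\log g$ are convergent power series in $(s,c)$, congruent to $(s,c)$ modulo $p$. By lemma \ref{perturb},
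\[ \Cc_n := \Cc^{\an}(\Gamma_n,\Bt^I) = \Bt^I\langle s,c \rangle. \]
The group $\G_n$ acts continuously and isometrically on $\Cc_n$ by $(\sigma f)(g) = \sigma(f(\sigma^{-1}g))$. The invariant functions are the orbit maps, so
\[ (\Bt_K^I)^{\Gamma_n-\an} = \Cc_n^{\G_n}. \]
If $\sigma$ has image $h_0\gamma_n^{s_0}$, then $\sigma^{-1}h\gamma_n^s = (\gamma_n^{-s_0}h_0^{-1}h\gamma_n^{s_0})\gamma_n^{s-s_0}$. Therefore
\begin{equation}
\label{translation}
\sigma(s) = s-s(\sigma), \qquad \sigma(c_j) \in c_j-c_j(\sigma)+p\Z_p\langle c \rangle.
\end{equation}
In particular, $\Bt^I\langle s \rangle$ and $\Bt^I\langle c \rangle$ are stable. The action on $\Bt^I\langle c \rangle$ is the restriction of that of $\G_{n_0}$, so it does not depend on $n$.

By \eqref{translation}, the reduction of $c$ modulo $p$ is a homomorphism $\overline{c} : \G_{n_0} \to \F_p^{d-1}$. It kills $\gamma$, so $\Delta = \overline{c}(\In_n)$ is independent of $n$. We choose the basis of $\log N$ so that $\Delta$ is spanned by the basis vectors of index $2 \leq j \leq d'$, for some $1 \leq d' \leq d$.

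We apply \S 2 to $J = \In_{n_0} \cap \ker\overline{c}$, and keep the notation $H$, $A$, $A_n$, $C$, $\ell$. The two meanings of $\gamma_n$ agree in $J/H \simeq \Z_p$. The group $J_n = J \cap \G_n$ is topologically generated by $H$ and $\gamma_n$. It is normal in $\G_n$, and $\In_n/J_n = \Delta$.

\subsection{Invariant coordinates}
The group $J_n$ fixes $c$ modulo $p$. We now correct $c$ so that it is really fixed.

\begin{prop}
\label{coordinates}
For $n \gg 0$, there exists $w = (w_2,\ldots,w_d)$ in $(\Cc_n^{J_n})^{d-1}$ such that $w \equiv c$.
\end{prop}
\begin{proof}
The group $H$ moves $c$ by at most $1/p$. By lemmas \ref{average} and \ref{trace}, there is an $H$-invariant tuple $u \equiv c$ in $\Bt^I\langle c \rangle$. For any such $u$, the monomials $u^\jj$ form an orthonormal basis of $\Bt^I\langle c \rangle$ over $\Bt^I$, and so $\Bt^I\langle c \rangle^H = A\langle u \rangle$.

Put $\delta = 1/(2C^2)$, and fix $m \gg 0$ such that $\|\gamma_m(u)-u\| \leq \delta$. We claim that $u$ can be modified so that $A_{m+\ell}\langle u \rangle$ is stable under $\gamma_m$. Let $T = (T_2,\ldots,T_d)$, and suppose that
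\[ \gamma_m(u) = u+P(u)+E(u), \qquad P \in A_{m+\ell}\langle T \rangle^{d-1}, \quad E \in A\langle T \rangle^{d-1}, \]
with $\|P\| \leq C\delta$ and $\|E\| \leq \delta$. At the start, this holds with $P = 0$. Proposition \ref{onevar}, applied to each coefficient, gives $E = Q+Z-Z^{\gamma_m}$. Here $Q$ has coefficients in $A_{m+\ell}$, both $Q$ and $Z$ have norm $\leq C\|E\|$, and the exponent denotes the action on coefficients. Let $u' = u+Z(u)$ and $P' = P+Q$. Then $u' \equiv c$, $\|P'\| \leq C\delta$, and
\[ \gamma_m(u')-u'-P'(u') = \big(P'(u)-P'(u')\big)+\big(Z^{\gamma_m}(\gamma_mu)-Z^{\gamma_m}(u)\big). \]
The two terms have norm at most $\|P'\|\,\|u-u'\|$ and $\|Z\|\,\|\gamma_mu-u\|$. Both bounds are at most $C^2\delta\|E\| = \|E\|/2$. The right hand side is thus $E'(u')$ with $\|E'\| \leq \|E\|/2$. The iteration converges to a tuple $u \equiv c$ for which $E = 0$, which proves the claim.

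The ring $A_{m+\ell}\langle u \rangle$ has the orthogonal basis $(y^iu^\jj)$ over $\Qb$, where $y$ is the variable of $A_{m+\ell}$. As $n$ grows, $\gamma_n(y) \to y$ and $\gamma_n(u) \to u$. By \eqref{monomials}, $\gamma_n-1$ has norm $<\omega$ on this ring for $n \gg 0$. The series
\[ w = \gamma_n^s(u) = \sum_{j \geq 0}\binom{s}{j}(\gamma_n-1)^j(u) \]
then converges in $\Cc_n^{d-1}$, and $w \equiv u \equiv c$. It is fixed by $H$, and $\gamma_n(w) = \gamma_n^{s-1}(\gamma_nu) = w$.
\end{proof}

From now on we fix $n \gg 0$, and we let $S = \Cc_n^{J_n}$.

\begin{coro}
\label{basis}
The ring $S$ has an orthogonal basis $(Y^iw^\jj)_{i \in \Z,\, \jj \in \N^{d-1}}$ over $\Qb$, where $\|Y^iw^\jj\| = \|Y^i\|$ and $Y/[\varpi] \equiv 1$ for some $\varpi \in \Et^\times$.
\end{coro}
\begin{proof}
The $w^\jj$ form an invariant orthonormal basis of $\Cc_n$ over $\Bt^I\langle s \rangle$, and hence of $S$ over $\Bt^I\langle s \rangle^{J_n}$. The latter ring consists of the orbit maps of the elements of $A_n$. Let $Y$ be the orbit map of the variable $y$ of $A_n$. Then $Y/y$ is a unit of $\Bt^I\langle s \rangle$ with constant term $1$. Over a valued field, the constant term of a unit in a Tate algebra strictly dominates the other coefficients. Applying this to each $|\cdot|_\rho$ gives $Y/y \equiv 1$. By \eqref{monomials}, the orbit map of $\sum a_iy^i \in A_n$ is $\sum a_iY^i$ and has the same norm. We conclude by proposition \ref{onevar}.
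\end{proof}

\subsection{Proof of theorem \ref{main}}
It remains to compute $S^{\G_n}$. We write down variables which are almost invariant, and then we average them.

\emph{Almost invariant variables.} For $\sigma \in \G_n$, we have $\sigma(Y)/Y \equiv [\kappa(\sigma)]$, where $\kappa(\sigma) \in \overline{\F}_p^\times$ is the residue of $\sigma(\varpi)/\varpi$. The continuous cocycle $\kappa$ is trivial on $J_n$, and hence on $\In_n$ because $\Delta$ is a $p$-group. By Hilbert 90, after multiplying $Y$ by a Teichm\"uller constant, we have $\sigma(Y)/Y \equiv 1$ for all $\sigma \in \G_n$.

For $j>d'$, the character $\overline{c}_j$ is unramified, so $\overline{c}_j(\sigma) = \sigma(\lambda_j)-\lambda_j$ for some $\lambda_j \in \overline{\F}_p$. Put
\[ z_j = w_j^p-w_j \quad (2 \leq j \leq d'), \qquad z_j = w_j+[\lambda_j] \quad (d'<j \leq d). \]
By \eqref{translation} we have $\sigma(w_j) \equiv w_j-c_j(\sigma)$, and thus $\sigma(z_j) \equiv z_j$ for all $\sigma \in \G_n$.

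\emph{Averaging.} Since $\sum_{a \in \F_p}(X-a)^{p-1} = -1$ in $\F_p[X]$, the element $\prod_{j=2}^{d'}(-w_j^{p-1})$ has trace $\equiv 1$ under $\Delta$. Dividing it by its trace, we see that $S$ has traces of size $1$ for $\Delta$. So does $\Qb$ for the unramified group $\G_n/\In_n$. We apply lemma \ref{average} first to $\Delta$ acting on $S$, and then to $\G_n/\In_n$ acting on $S^\Delta$. This gives $x_j \in S^{\G_n}$ with $x_j \equiv z_j$, for $2 \leq j \leq d$. The same two steps, applied to $Y$ and to the invariant module norm $f \mapsto \|f/Y\|$, give $x_1 \in S^{\G_n}$ with $x_1/Y \equiv 1$.

\emph{Conclusion.} Let $M$ be the set of the $|\Delta|$ monomials $w_2^{k_2}\cdots w_{d'}^{k_{d'}}$ with $0 \leq k_j<p$. A family of monic polynomials with integral coefficients, one in each degree, is an orthonormal basis of $\Qb\langle X \rangle$. By corollary \ref{basis}, the elements $Y^iz^\jj\nu$ with $\nu \in M$ therefore form an orthogonal basis of $S$ over $\Qb$. By lemma \ref{perturb}, so do the elements $x^\ii\nu$, with $\ii \in \Z \times \N^{d-1}$ and $\nu \in M$.

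Thus $M$ is a basis of the domain $S$ over the closed $\Qb$-span $S_0$ of the $x^\ii$. The group $\Delta$ acts faithfully on $S$, because $\sigma(w) \equiv w-c(\sigma)$. Lemma \ref{artin} gives $S^{\In_n} = S_0$. Since the $x^\ii$ are fixed by $\G_n$, a series in $S_0$ is fixed by $\G_n$ if and only if its coefficients lie in $\Qb^{\G_n} = F_n$. Hence the $x^\ii$ form an orthogonal basis of $\Cc_n^{\G_n} = (\Bt_K^I)^{\Gamma_n-\an}$ over $F_n$, with $\|x^\ii\| = \|x_1^{i_1}\|$. This proves the theorem. \qed

\section{Discussion on the exponents}

We finally show that the statement with exponents in $\N^d$ fails, whatever the choice of the subgroups and of the variables.

\begin{prop}
\label{negative}
Assume that $K/\Q_p$ is unramified. Let $G$ be a small enough uniform open subgroup of $\Gamma_K$, and let $R = (\Bt_K^I)^{G-\an}$. There are no $\xi_1,\ldots,\xi_d \in R$ such that every element of $R$ is the sum of a series $\sum_{\ii \in \N^d}a_\ii\xi^\ii$ with $a_\ii \in K$ and $a_\ii\xi^\ii \to 0$ in $R$.
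\end{prop}
\begin{proof}
Choose $\lambda \in \Qb^\times$ on which $\G_K$ acts by $\eta$. Then $\G_K$ acts on $\theta = (\lambda\log[\epsilon])^{2(p-1)}$ by $\exp(2(p-1)\psi)$. We take $G$ so small that $R$ contains $\theta$, as well as the variables $x_1,\ldots,x_d$ of \S 3.3 for some $\Gamma_n \supset G$.

Let $\Omega$ be the completion of $\mathrm{Frac}(\Bt^I)$ for one of the norms $|\cdot|_\rho$. Each $D \in \Omega \otimes \Lie(\Gamma_K)$ defines a continuous derivation $R \to \Omega$, and this derivation vanishes only if $D = 0$. Indeed, $D(\theta) = 0$ forces $D \in \Omega \otimes \Lie(N)$, and the Jacobian matrix of $x_2,\ldots,x_d$ with respect to $c$ is congruent to a diagonal matrix with entries $\pm 1$.

Suppose that the $\xi_j$ exist. No nonzero $D$ kills all of them, so $g \mapsto g(\xi)$ has an invertible Jacobian matrix at $1$. A series as in the statement converges on the polydisc of radii $|\xi_j|_\rho$ over $\Omega$. If it vanishes at $\xi$, then it vanishes at every $g(\xi)$, so its Taylor expansion at $\xi$ is zero, and all the $a_\ii$ are zero. Expansions are therefore unique, and the constant term is a $K$-algebra homomorphism $\pi : R \to K$.

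By proposition \ref{onevar}, both $f = x_1$ and $f = p/x_1$ have norm $<1$ in $R$. Hence $1-af$ is a unit for every $a \in \mathcal{O}_K$, which forces $\pi(f) \in p\mathcal{O}_K$. We get $p = \pi(x_1)\pi(p/x_1) \in p^2\mathcal{O}_K$, a contradiction.
\end{proof}

\begin{thebibliography}{DDMS99}

\bibitem[BC08]{BC08} L. Berger and P. Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque 319 (2008), 303--337.

\bibitem[BC16]{BC16} L. Berger and P. Colmez, \emph{Th\'eorie de Sen et vecteurs localement analytiques}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 947--970.

\bibitem[Ber02]{Ber02} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002), 219--284.

\bibitem[Ber16]{Ber16} L. Berger, \emph{Multivariable $(\phi,\Gamma)$-modules and locally analytic vectors}, Duke Math. J. 165 (2016), 3567--3595.

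\bibitem[CC98]{CC98} F. Cherbonnier and P. Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. 133 (1998), 581--611.

\bibitem[Col08]{Col08} P. Colmez, \emph{Espaces vectoriels de dimension finie et repr\'esentations de de Rham}, Ast\'erisque 319 (2008), 117--186.

\bibitem[DDMS99]{DDMS99} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem[GP21]{GP21} H. Gao and L. Poyeton, \emph{Locally analytic vectors and overconvergent $(\phi,\tau)$-modules}, J. Inst. Math. Jussieu 20 (2021), 137--185.

\bibitem[GPP26]{GPP26} H. Gao, G. Porat and L. Poyeton, \emph{de Rham theory and locally analytic vectors}, arXiv:2608.00845.

\bibitem[Pan22]{Pan22} L. Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi 10 (2022), e7.

\bibitem[Por24]{Por24} G. Porat, \emph{Locally analytic vector bundles on the Fargues-Fontaine curve}, Algebra Number Theory 18 (2024), 899--946.

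\bibitem[Poy25]{Poy25} L. Poyeton, \emph{Locally analytic vectors and rings of periods}, Doc. Math. 30 (2025), 839--886. Section numbers refer to arXiv:2202.08075.

\bibitem[RC22]{RC22} J. E. Rodr\'iguez Camargo, \emph{Geometric Sen theory over rigid analytic spaces}, arXiv:2205.02016.

\bibitem[Sch12]{Sch12} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012), 245--313.

\bibitem[Sen80]{Sen80} S. Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. 62 (1980), 89--116.

\bibitem[Tat67]{Tat67} J. Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\end{thebibliography}
\end{document}
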